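# The Complexity of Recognizing Q-Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square matrix is a Q-matrix if its linear complementarity problem can be solved for every right-hand side. Characterizing these matrices is one of the oldest problems in complementarity theory. Several important subclasses are coNP-complete to recognize, but to our knowledge the complexity of the class itself has remained open.

We show that recognizing Q-matrices is $\Pi_2^P$-complete, even for matrices with bounded integer entries and no vanishing principal minor. Hence, unless NP = coNP, neither membership nor non-membership has short certificates in general. The same classification holds for Q₀-matrices, for the solvability of absolute value equations with arbitrary right-hand side, and for the surjectivity of ReLU networks with one hidden layer. We also take the rank of the matrix as a parameter. For every fixed rank the problem drops to coNP, but the parameterized problem is hard for the class $\forall^*\exists^k$-W[1] of de Haan and Szeider.

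## 1 Introduction

Given a matrix $M\in\mathbb R^{n\times n}$ and a vector $q\in\mathbb R^n$, the *linear complementarity problem* $\mathrm{LCP}(q,M)$ asks for a vector $z$ with
$$z\ge 0,\qquad w=q+Mz\ge 0,\qquad z^{\mathsf T}w=0 .$$
It subsumes linear programming, convex quadratic programming and the equilibria of bimatrix games, and it is a standard model of contact in mechanics [3]. Often $M$ describes a fixed system and $q$ a varying load. One then wants a solution to exist for *every* $q$. Matrices with this property are called *Q-matrices* [15].

If the solution must also be unique, there is a classical criterion: $M$ has to be a P-matrix, meaning that all its principal minors are positive [18]. No comparable criterion is known for existence alone. The literature offers many sufficient conditions (see [3, 12]) and characterizations within special classes [1, 15]. It also contains examples showing that the set of Q-matrices is neither open nor closed [11]. Exact tests are available [6, 17], but they take at least exponential time.

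The closest complexity results concern the first level of the Polynomial Hierarchy. Deciding a single LCP is NP-complete [2]. Recognition is coNP-complete for P-matrices [4], for copositive matrices [16], and for R₀-matrices, strictly semimonotone matrices and several related classes [21]. We know of no earlier lower bound for Q-matrices beyond the first level.

The $\forall\exists$ form of the definition does not by itself put the problem on the second level, as the case of P-matrices shows. The obstacle to a hardness proof is that an LCP is square. Every variable that a reduction introduces comes with a new coordinate of $q$. The universal player may give that coordinate any real value and so disturb the gadget it belongs to. Continuous universal choices also complicate the second-level hardness proofs for the covering radius of lattices [9, 23] and for linear discrepancy [14]. Like those proofs, ours reads a truth assignment off the target vector.

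Our main reduction resembles, and our lower bounds for low rank build on, an idea that de Haan and Szeider [5] used to collapse one of their hierarchies of weighted quantified satisfiability problems. They hand the auxiliary variables of the Tseitin transformation [22] to the unrestricted universal block, and they make the formula true whenever one of these variables is set incorrectly. The universal player gains variables but no power. In an LCP such a transfer is unavoidable. Our task is therefore to make every misuse of the auxiliary coordinates create a solution. Since these coordinates are real numbers, we obtain the solutions by topological arguments.

**New Contributions.** Our main result is that recognizing Q-matrices is $\Pi_2^P$-complete. This rules out a characterization in NP or in coNP unless the two classes coincide. Hardness holds for nondegenerate matrices, so it is not an effect of singular complementary cones.

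We then ask whether low rank allows a reduction to SAT. Low rank bounds the number of nonzero entries that a solution needs, while $q$ remains unrestricted. This is the quantifier pattern of the $*$-$k$ hierarchy of [5], and we place the problem between the lowest and the highest level of its dual. Table 1 lists the results.

| Problem | Complexity |
|---|---|
| Q-matrix recognition | $\Pi_2^P$-complete (Theorem 1) |
| Q₀-matrix recognition | $\Pi_2^P$-complete (Theorem 1) |
| Q-matrix recognition, rank at most a constant $r$ | in coNP, and coNP-complete for $r\ge46$ (Theorem 7) |
| Q-matrix recognition, parameterized by rank | $\forall^*\exists^k$-W[1]-hard, in $\forall^*\exists^k$-W[P] (Theorem 7) |
| Absolute value equations, all right-hand sides | $\Pi_2^P$-complete (Proposition 13) |
| Surjectivity of one-hidden-layer ReLU networks | $\Pi_2^P$-complete (Proposition 13) |

*Table 1: Overview of the results.*

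**Structure of the Paper.** Section 2 fixes notation. Section 3 proves the main result, and Section 4 treats the rank. Section 5 lists open questions. The appendix collects two further complete problems.

## 2 Preliminaries

### 2.1 The Polynomial Hierarchy

We start from the following $\Pi_2^P$-complete problem [20].

> **∀∃-SAT**
> *Instance:* A CNF formula $\varphi$ over variables $x_1,\dots,x_m$ and a further set $Y$ of variables.
> *Question:* Can every assignment to $x_1,\dots,x_m$ be extended to a satisfying assignment of $\varphi$?

Clauses are sets of literals, and $\neg\neg v=v$. We write $[n]=\{1,\dots,n\}$.

### 2.2 Parameterized Complexity Beyond NP

An *fpt-reduction* is a many-one reduction that runs in time $f(k)\cdot|I|^{O(1)}$ on an instance $(I,k)$ and produces a parameter of at most $f(k)$, for some computable $f$. The class para-coNP consists of the problems with an fpt-reduction to UNSAT. The *weight* of an assignment is its number of true variables. For a class $\mathcal C$ of circuits, de Haan and Szeider [5] consider the following problem.

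> **$\forall^*\exists^k$-WSat($\mathcal C$)**
> *Instance:* A circuit $C\in\mathcal C$ on disjoint variable sets $X$ and $Y$, and an integer $k$.
> *Parameter:* $k$.
> *Question:* Is there, for each assignment to $Y$, an assignment of weight $k$ to $X$ such that the two together satisfy $C$?

The class $\forall^*\exists^k$-W[P] is the closure of this problem under fpt-reductions when $\mathcal C$ contains all circuits. The class $\forall^*\exists^k$-W[1] is obtained from the circuit classes of constant depth and weft 1, in which every path meets at most one gate of fan-in above 2. It contains both W[1] and para-coNP.

### 2.3 Linear Complementarity

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, coordinatewise for vectors. Two quantities are *complementary* if both are nonnegative and at least one is zero.

$\mathrm{LCP}(q,M)$ is *feasible* if $q+Mz\ge0$ for some $z\ge0$. The matrix $M$ is called

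- a *Q₀-matrix* if $\mathrm{LCP}(q,M)$ has a solution whenever it is feasible;
- an *R₀-matrix* if $z=0$ is the only solution of $\mathrm{LCP}(0,M)$;
- *nondegenerate* if all its principal minors are nonzero.

Define $F_M(x)=x^--Mx^+$. Through $z=x^+$ and $w=x^-$, the solutions of $\mathrm{LCP}(q,M)$ correspond bijectively to the points $x$ with $F_M(x)=q$. So $M$ is a Q-matrix exactly when $F_M$ is surjective.

> **Q-Matrix** (respectively, **Q₀-Matrix**)
> *Instance:* A square rational matrix $M$.
> *Question:* Is $M$ a Q-matrix (respectively, a Q₀-matrix)?

To specify a matrix, we name the variables of $z$ and give, for each variable $\xi$, the complementary entry $w(\xi)$ of $q+Mz$. The corresponding entry of $q$ is written $q(\xi)$.

## 3 Completeness for the Second Level

**Theorem 1.** *Q-Matrix and Q₀-Matrix are $\Pi_2^P$-complete. Hardness holds even for nondegenerate integer matrices whose entries have absolute value at most 20.*

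Proposition 3 gives the upper bound and Proposition 5 the lower bound.

### 3.1 Membership

**Lemma 2.** *Let $P_0,P_1,\dots,P_N\subseteq\mathbb R^n$ be polyhedra, each described by rational inequalities of bit size at most $b$. If $P_0\setminus(P_1\cup\dots\cup P_N)$ is nonempty, then it contains a rational point of size polynomial in $n$ and $b$.*

*Proof.* Take a point of the difference. For each $i\ge1$, choose an inequality $\langle h_i,y\rangle\le\beta_i$ of $P_i$ that this point violates. Now maximize $\varepsilon$ subject to $\varepsilon\le1$, $y\in P_0$, and $\langle h_i,y\rangle\ge\beta_i+\varepsilon$ for all $i$. The optimum is positive. It is attained on a minimal face, which is defined by at most $n+1$ of the constraints taken with equality. Cramer's rule gives an optimal point of polynomial size. ∎

**Proposition 3.** *Q-Matrix and Q₀-Matrix are in $\Pi_2^P$.*

*Proof.* The solvable right-hand sides form a union of $2^n$ cones, namely the images of the orthants under $F_M$. The feasible ones form the cone generated by the columns of $I$ and $-M$. All these cones have generators of polynomial size, so they are described by inequalities of polynomial size [19, Theorem 10.2]. By Lemma 2, every no-instance of either problem has a counterexample $q$ of polynomial size.

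Feasibility can be decided by linear programming. Solvability is in NP: guess $\alpha\subseteq[n]$ and solve the linear system
$$z\ge0,\quad q+Mz\ge0,\quad z_i=0\ \ (i\notin\alpha),\quad (q+Mz)_i=0\ \ (i\in\alpha).\tag{1}$$
This gives a $\Pi_2^P$ procedure for both problems. ∎

### 3.2 Switches

A *switch* with *drives* $(A,A')$ is a pair of variables $(z,z')$ such that $z$ is complementary to $z+2z'-A$ and $z'$ is complementary to $2z+z'-A'$.

**Lemma 4.** *The following statements hold, also with the two sides of the switch exchanged.*

1. *$(A^+,0)$ solves the switch if and only if $2A^+\ge A'$.*
2. *The mixed point $\big(\tfrac{2A'-A}{3},\tfrac{2A-A'}{3}\big)$ solves the switch whenever it is nonnegative.*
3. *If $A=A'>0$, the only solutions are $(A,0)$, $(0,A)$ and $(A/3,A/3)$.*
4. *Every solution has $z\le A^+$. If $z>0$, then $z-z'\ge A'-A$. If $z=0$, then $z'\ge A'$.*

*Proof.* Statements 1 and 2 follow by substitution, and statement 3 by checking the four possible supports. For statement 4, if $z>0$ then $z+2z'=A$. This gives $z\le A$, and subtracting it from $2z+z'\ge A'$ gives $z-z'\ge A'-A$. If $z=0$, the inequality $2z+z'\ge A'$ reads $z'\ge A'$. ∎

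### 3.3 Hardness

**Proposition 5.** *From an instance $\varphi$ of ∀∃-SAT one can compute in polynomial time a nondegenerate integer matrix $M$, with entries of absolute value at most 20, such that:*

- *$\mathrm{LCP}(q,M)$ is feasible for every $q$; and*
- *$\varphi$ is a yes-instance if and only if $M$ is a Q-matrix.*

By the first property, $M$ is a Q₀-matrix exactly when it is a Q-matrix. So the proposition gives both lower bounds of Theorem 1.

*Proof.* We first replace $\varphi$ by a CNF formula $\Psi$ over
$$V=Y\cup\{e\}\cup\{p_j,p'_j: j\in[m]\}.$$
In each clause of $\varphi$, replace the literal $x_j$ by $p_j$ and the literal $\neg x_j$ by $p'_j$, and add the literal $e$. Also add the clauses $\neg e\vee\neg p_j$ and $\neg e\vee\neg p'_j$ for all $j$. Thus $\Psi$ can always be satisfied by making $e$ true and all $p_j,p'_j$ false. We call such an assignment an *escape*.

**The matrix.** There is a *test* for each $v\in V$ and for each clause $C$ of $\Psi$, and there are two more tests, called $1$ and $2$. The LCP has the following variables:

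- $z_\ell$ for each literal $\ell$ over $V$;
- $\rho_j$ for each $j\in[m]$;
- $g_1$ and $g_2$;
- $\lambda_t$ for each test $t$.

We abbreviate $s=2\sum_t\lambda_t$ and define
$$
\begin{aligned}
w(z_\ell)&=q(z_\ell)+z_\ell+2z_{\neg\ell}-s,\\
w(\rho_j)&=q(\rho_j)+\rho_j-2z_{p_j}+2z_{p'_j},\\
w(g_1)&=q(g_1)+g_1+2g_2-8s,\\
w(g_2)&=q(g_2)+2g_1+g_2-8s-2\textstyle\sum_j(\rho_j-2z_{p_j}),\\
w(\lambda_t)&=\lambda_t+r_t ,
\end{aligned}
$$
where the *test values* $r_t$ are
$$
\begin{aligned}
r_v&=q(\lambda_v)+6z_v+6z_{\neg v}-5s, &\qquad r_1&=q(\lambda_1)+4g_1-2g_2+20z_{\neg e},\\
r_C&=q(\lambda_C)+2\textstyle\sum_{\ell\in C}z_\ell-s, & r_2&=q(\lambda_2)+4g_2-2g_1+20z_{e}.
\end{aligned}
$$

All entries of $M$ lie between $-16$ and $20$. The diagonal entries are odd and all others are even. Every principal minor is therefore odd, and $M$ is nondegenerate.

Set every $\lambda_t$ to $0$ and every other variable to $1$. The resulting vector is mapped by $M$ to a strictly positive vector. A large multiple of it is feasible for any given $q$.

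Informally, the switches $(z_v,z_{\neg v})$ select an assignment, and the tests check that it satisfies $\Psi$. The signs of the entries $q(\rho_j)$ encode the universal assignment. The switch $(g_1,g_2)$, called the *guard*, leaves the universal player two options. He can permit an escape, or he can permit the assignments that agree with his signs. He cannot forbid both.

**States.** Fix $q$. A *state* consists of a number $s\ge0$ and values for the $z_\ell$, $\rho_j$, $g_1$, $g_2$ that satisfy the complementarity conditions of these variables. Here $s$ is a free parameter, as the artificial variable is in Lemke's method [12]. The remaining complementarity conditions say that $\lambda_t=r_t^-$. Hence the LCP has a solution if and only if some state is a zero of the continuous function
$$\mu=s-2\sum_t r_t^- .$$

In a state, $(z_v,z_{\neg v})$ is a switch with drives $s-q(z_v)$ and $s-q(z_{\neg v})$. With $u_j=-q(\rho_j)$, we have $\rho_j=(u_j+2z_{p_j}-2z_{p'_j})^+$. It follows that $\rho_j-2z_{p_j}=u_j^+-D_j$, where
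$$
D_j=\begin{cases}\min\big(2z_{p'_j},\ |u_j|+2z_{p_j}\big)&\text{if }u_j\ge0,\\[2pt] \min\big(2z_{p_j},\ |u_j|+2z_{p'_j}\big)&\text{if }u_j<0.\end{cases}\tag{2}
$$
Let $D=\sum_jD_j\ge0$ and $\delta=q(g_1)-q(g_2)+2\sum_ju_j^+$. The drives of the guard are then
$$A_1=8s-q(g_1),\qquad A_2=A_1+\delta-2D.\tag{3}$$

$(\Rightarrow)$ Suppose that $\varphi$ is a yes-instance, and let $q$ be arbitrary. We construct a continuous path of states along which $\mu$ must vanish.

First choose a satisfying assignment $\tau$ of $\Psi$ and an index $i\in\{1,2\}$.

- If $\delta\le0$, let $\tau$ be an escape and let $i=1$.
- If $\delta>0$, let $i=2$. Make $x_j$ true exactly when $u_j\ge0$, and extend this to a satisfying assignment of $\varphi$. Let $\tau$ agree with it on $Y$, and put $\tau(p_j)=x_j$, $\tau(p'_j)=\neg x_j$ and $\tau(e)=\text{false}$.

*The descending part.* For each literal $\ell$ that is true under $\tau$, put
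$$z_\ell=(s-q(z_\ell))^+,\qquad z_{\neg\ell}=0.\tag{4}$$
By Lemma 4(1), this solves the switch for all $s$ if $q(z_\ell)\le q(z_{\neg\ell})$. Otherwise it solves the switch for all $s\ge\sigma_\ell:=2q(z_\ell)-q(z_{\neg\ell})$, and at $s=\sigma_\ell$ it coincides with the mixed point. Let $\sigma$ be the maximum of $0$ and all these numbers $\sigma_\ell$.

By the choice of $\tau$, the first argument of each minimum in (2) is zero. So $D=0$, and (3) gives $A_i\ge A_{3-i}$. We may therefore put $g_i=A_i^+$ and $g_{3-i}=0$. This defines a state for every $s\ge\sigma$, depending continuously on $s$.

As $s\to\infty$, the test values satisfy
$$r_v=s+O(1),\quad r_C\ge s-O(1),\quad r_i=32s+O(1),\quad r_{3-i}=4s+O(1).$$
Thus $\mu=s>0$ for large $s$. If $\sigma=0$, the path reaches $s=0$, where $\mu\le0$, and the intermediate value theorem finishes the argument.

*The ascending part.* Now let $\sigma=\sigma_\ell>0$, and let $v$ be the variable of $\ell$. We continue the path by increasing $s$ again from $\sigma$. The switch of $v$ now takes its mixed point, and all other switches of $V$ keep the values (4). Both coordinates of the mixed point increase at rate $1/3$, so they stay nonnegative.

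Every $z$-variable is now nondecreasing in $s$, with slope at most $1$. All $D_j$ remain zero, except possibly the one with $v\in\{p_j,p'_j\}$. By (2), that one has slope in $[0,2]$. By (3), both guard drives therefore have slope in $[4,8]$.

It remains to continue the guard. Let $\sigma'\ge\sigma$ be the first value of $s$ with $\max(A_1,A_2)\ge0$. Before $\sigma'$ both drives are negative, and we keep the guard at $(0,0)$. Let $i'$ be an index with the larger drive at $\sigma'$, taking $i'=i$ if $\sigma'=\sigma$. From $\sigma'$ on, put $g_{i'}=A_{i'}$ and $g_{3-i'}=0$. The quantities $A_{i'}$ and $2A_{i'}-A_{3-i'}$ are nonnegative at $\sigma'$ and nondecreasing afterwards. By Lemma 4(1), we have again defined a continuous path of states.

Along this part, $z_v+z_{\neg v}=2s/3+O(1)$, so $r_v=-s+O(1)$. Hence $\mu\le-s+O(1)$, which is eventually negative. The whole path joins a state with $\mu>0$ to a state with $\mu<0$, so $\mathrm{LCP}(q,M)$ has a solution.

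$(\Leftarrow)$ Suppose that some assignment $\alpha$ to $x_1,\dots,x_m$ has no satisfying extension. Let $u_j=2$ if $\alpha(x_j)$ is true, and $u_j=-2$ otherwise. Define $q$ by
$$q(\rho_j)=-u_j,\quad q(g_1)=10,\quad q(g_2)=8+2\sum_ju_j^+,\quad q(\lambda_1)=q(\lambda_2)=-2,$$
with all other entries zero. Then $\delta=2$, so
$$A_1=8s-10,\qquad A_2=8s-8-2D.$$
We show that no state has $\mu=0$. It suffices to show that in each state either some $r_t<-s/2$, or $s>0$ and all $r_t\ge0$.

If $s=0$, then Lemma 4(4) makes all $z_\ell$ and both $g_i$ zero, so $r_1=-2$.

Let $s>0$. If the switch of some $v$ equals $(s/3,s/3)$, then $r_v=-s$. Otherwise, by Lemma 4(3), there is an assignment $\tau$ to $V$ with $z_\ell=s$ for true literals and $z_\ell=0$ for false ones. If $\tau$ falsifies a clause $C$, then $r_C=-s$. So we may assume that $\tau$ satisfies $\Psi$, and then all $r_v$ and $r_C$ are positive.

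Let $i=1$ if $\tau(e)$ is true and $i=2$ otherwise, and put $i'=3-i$. Then
$$r_i=-2+4g_i-2g_{i'},\qquad r_{i'}=-2+4g_{i'}-2g_i+20s .$$
If $s\le1$, both guard drives are nonpositive. Then $g_1=g_2=0$ and $r_i=-2<-s/2$.

For $s>1$ we claim that
$$A_{i'}-A_i\ge2\qquad\text{and}\qquad 8s-10\le A_{i'}\le8s.\tag{5}$$
If $\tau(e)$ is true, then all $p_j$ and $p'_j$ are false. So $D=0$ and (5) holds.

If $\tau(e)$ is false, there must be a $j$ such that $p'_j$ is true although $\alpha(x_j)$ is true, or $p_j$ is true although $\alpha(x_j)$ is false. Otherwise $\alpha$, together with the values of $\tau$ on $Y$, would satisfy $\varphi$. For this $j$, equation (2) gives $D_j\ge\min(2s,2)=2$. Hence $A_1-A_2=2D-2\ge2$, and (5) holds again.

By (5) and Lemma 4(4), $g_i\le8s$, so $r_{i'}\ge4s-2>0$. Two cases remain.

- If $g_i>0$, then $g_i-g_{i'}\ge2$ by Lemma 4(4). So $r_i>0$, and all test values are positive.
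- If $g_i=0$, then $g_{i'}\ge(8s-10)^+$. So $r_i\le-2-2(8s-10)^+<-s/2$.

Thus $\mathrm{LCP}(q,M)$ has no solution. ∎

The next statement is immediate from Theorem 1.

**Corollary 6.** *If Q-Matrix is in NP or in coNP, then NP = coNP. If it can be decided in polynomial time with a SAT oracle, then the Polynomial Hierarchy collapses to $\mathrm P^{\mathrm{NP}}$.*

## 4 Parameterizing by the Rank

We write Q-Matrix(rank) for Q-Matrix with the rank of $M$ as parameter.

**Theorem 7.** *Q-Matrix(rank) is $\forall^*\exists^k$-W[1]-hard and belongs to $\forall^*\exists^k$-W[P]. For each fixed $r$, the restriction of Q-Matrix to matrices of rank at most $r$ is in coNP, and it is coNP-complete if $r\ge46$.*

We first prove the upper bounds. The lower bounds go through an auxiliary selection problem.

### 4.1 Membership

**Proposition 8.** *Q-Matrix(rank) is in $\forall^*\exists^k$-W[P], and it is in coNP for each fixed rank.*

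*Proof.* Let $M$ have rank $r$, and let $z$ solve $\mathrm{LCP}(q,M)$. By Carathéodory's theorem, $Mz=Mz'$ for some $z'\ge0$ whose support is contained in that of $z$ and has size at most $r$. Since $w$ is unchanged, $z'$ is also a solution.

So $M$ is a Q-matrix if and only if, for every $q$ of the polynomial size given by Proposition 3, system (1) is solvable for some $\alpha$ with $|\alpha|\le r$. For fixed $r$ we can try all such $\alpha$, which puts the problem in coNP.

In general, let the universal variables of a circuit encode $q$. Let its existential variables be the indicator variables of $\alpha$, together with $r+1$ dummy variables, and prescribe weight $r+1$. A circuit of polynomial size decides whether (1) is solvable. ∎

### 4.2 A Selection Problem

> **Selection**
> *Instance:* Positive integers $\kappa,d,n_1,\dots,n_\kappa$, and vectors $f_{ijb}\in\mathbb Z^d$ for $i\in[\kappa]$, $j\in[n_i]$, $b\in\{0,1\}$.
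> *Question:* Is there, for every map $a$ from the pairs $(i,j)$ to $\{0,1\}$, a tuple $(j_1,\dots,j_\kappa)$ with $\sum_i f_{i,j_i,a(i,j_i)}\ge0$?

We call $i$ a *group*, $j$ an *option* and $a$ a *pattern*. A tuple as in the question is a *valid selection* for $a$.

The next lemma applies the Tseitin argument of [5] directly. The values of all gates become universal variables, and an incorrect value gives the existential player a selection.

**Lemma 9.** *Let $h\ge3$. Let $\Gamma$ be a circuit of fan-in at most 2 that maps each input $\alpha$ to the adjacency matrix of a graph $G_\alpha$ on $[N]$. In time polynomial in $|\Gamma|$, $N$ and $h$, one can construct an instance of Selection with $\kappa=h^2$ and $d=3h(h-1)$ that is a yes-instance if and only if every $G_\alpha$ has a clique of size $h$.*

*Proof.* Let $U$ be the set of nodes of $\Gamma$, viewed as Boolean variables. An *error term* is a conjunction of at most three literals that gives values to a gate and its inputs in conflict with the function of the gate. Let $\Pi$ be the set of two-element subsets of $[h]$.

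We build a graph $H$ whose vertices have colors in $[h]$. Each edge joins vertices of different colors, so it has a *type* in $\Pi$. Each edge is labeled with a literal over $U$ or with $\top$. A clique is *colorful* if it has one vertex of each color. The graph $H$ is the disjoint union of the following parts, where unspecified labels are $\top$.

1. A part on $[h]\times[N]$, colored by the first coordinate. For $c\ne c'$ and $v\ne v'$, the vertices $(c,v)$ and $(c',v')$ are adjacent. Their edge is labeled with the output node of $\Gamma$ for $\{v,v'\}$.
2. For each error term, a colorful clique with the literals of the term on distinct edges.
3. For each $x\in U$ and each ordered pair of distinct types $\pi,\pi'$, a colorful clique whose edge of type $\pi$ has label $x$ and whose edge of type $\pi'$ has label $\neg x$.

Consider a family of assignments $a_\pi:U\to\{0,1\}$, one for each $\pi\in\Pi$. Call a colorful clique *true* if, for every $\pi$, the label of its edge of type $\pi$ is true under $a_\pi$. There are three cases.

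- If two of the assignments differ, part 3 contains a true clique.
- If they all agree but violate a gate, part 2 contains a true clique.
- Otherwise they all equal the evaluation of $\Gamma$ on some input $\alpha$. Then parts 2 and 3 contain no true clique, and part 1 contains one exactly when $G_\alpha$ has an $h$-clique.

So every family admits a true clique if and only if every $G_\alpha$ has an $h$-clique.

We express this with the usual vertex and edge selection for multicolored cliques. For each color there is a group whose options are the vertices of that color. For each type $\pi$ there is a group whose options are the edges of that type. In these groups the pattern bit has no effect.

For each $\pi$ there is also a *reading* group with options $U\cup\{\top\}$. Its option $x\in U$ names the label $x$ if the pattern bit is $1$ and the label $\neg x$ if the bit is $0$. Its option $\top$ always names $\top$. The bits of this group thus form an assignment $a_\pi$.

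Number the vertices and labels by distinct integers. For each $\pi$ we impose three equations. Two of them say that the ends of the selected edge are the selected vertices of their colors. The third says that its label is the one named by the reading group. Each equation states that the difference of two integers, contributed by two groups, is zero. We encode it by two coordinates that hold this difference and its negative.

Valid selections now correspond to true cliques. There are $h+2|\Pi|=h^2$ groups and $6|\Pi|=3h(h-1)$ coordinates. ∎

### 4.3 Hardness

We need the standard degree criterion for Q-matrices; see [10] and [3, Chapter 6].

**Lemma 10.** *Let $M$ be an R₀-matrix. Suppose that for some $q$ the problem $\mathrm{LCP}(q,M)$ has finitely many solutions, and at least one. Suppose also that each solution has $z+w>0$, and that the principal minor of $M$ on the support of $z$ is positive. Then $M$ is a Q-matrix.*

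*Proof.* The map $F_M$ is continuous, positively homogeneous, and zero only at the origin. It is therefore proper, and its Brouwer degree is the same at all target points. No preimage of $q$ has a zero coordinate, so $F_M$ is linear near each preimage. Its determinant there is $(-1)^n$ times the principal minor in question. All these signs agree, so the degree is nonzero and $F_M$ is surjective. ∎

**Lemma 11.** *From an instance of Selection one can compute in polynomial time an integer matrix $M$ of rank at most $3\kappa+d+1$ that is a Q-matrix if and only if the instance is a yes-instance.*

*Proof.* The variables are $z_{ijb}$ for each vector $f_{ijb}$, together with $\lambda_0,\lambda_1,\dots,\lambda_\kappa$ and $\lambda'_1,\dots,\lambda'_d$. Let $s$ be the sum of all $\lambda$- and $\lambda'$-variables, and define
$$
\begin{aligned}
w(z_{ijb})&=q(z_{ijb})-s+\textstyle\sum_{j',b'}\big(1+2(j-j')^2\big)z_{ij'b'},\\
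w(\lambda_0)&=q(\lambda_0)+s,\\
w(\lambda_i)&=q(\lambda_i)+4\textstyle\sum_{j,b}z_{ijb}-3s &&(i\in[\kappa]),\\
w(\lambda'_c)&=q(\lambda'_c)+s+2\textstyle\sum_{i,j,b}(f_{ijb})_c\,z_{ijb} &&(c\in[d]).
\end{aligned}
$$
Every row of $M$ is a combination of $s$, the $d$ forms $\sum(f_{ijb})_c\,z_{ijb}$, and the $3\kappa$ forms $\sum_{j,b}j^{\,\nu}z_{ijb}$ with $i\in[\kappa]$ and $\nu\in\{0,1,2\}$. This proves the rank bound. Note that $z_{ij0}$ and $z_{ij1}$ have identical rows.

For a pattern $a$, let $M_a$ be the principal submatrix obtained by deleting the variables $z_{ijb}$ with $b\ne a(i,j)$. We write $z_{ij}$ for the remaining ones. Let $q^\theta$ be the vector with $q^\theta(\lambda_0)=-\theta$ and all other entries zero. We determine the solutions of $\mathrm{LCP}(q^\theta,M_a)$ for $\theta\in\{0,1\}$.

If $s=0$, then $z_{ij}>0$ would imply $w(z_{ij})>0$. So all variables vanish, and $w(\lambda_0)\ge0$ forces $\theta=0$.

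Let $s>0$ and fix a group $i$. Some $z_{ij}$ is positive, since otherwise $w(z_{ij})=-s$. Hence $w(z_{ij})$ is a strictly convex quadratic function of $j$. It is nonnegative on $[n_i]$ and zero on the support of the group. So the support is a single option or two consecutive options.

In the second case both variables equal $s/4$, and $w(\lambda_i)=-s$, which is impossible. Thus each group has a single positive variable $z_{ij_i}=s$, and $w(\lambda_i)=s>0$. Moreover,
$$w(\lambda'_c)=s\Big(1+2\sum_i\big(f_{i,j_i,a(i,j_i)}\big)_c\Big)$$
is an odd multiple of $s$. Being nonnegative, it is positive, and the selection $(j_1,\dots,j_\kappa)$ is valid. By complementarity, all $\lambda$- and $\lambda'$-variables other than $\lambda_0$ vanish. So $\lambda_0=s>0$, which gives $w(\lambda_0)=0$ and $s=\theta=1$.

It follows that $M_a$ is an R₀-matrix. It also follows that every solution for $q^1$ comes from a valid selection for $a$. Conversely, each valid selection gives a solution for $q^1$, with $\lambda_0=1$ and all $z_{ij_i}=1$. This solution has $z+w>0$, because $w(z_{ij})=2(j-j_i)^2$. The principal submatrix on its support is triangular with unit diagonal. By Lemma 10, $M_a$ is a Q-matrix whenever $a$ has a valid selection.

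$(\Rightarrow)$ Suppose that $M$ is a Q-matrix, and let $a$ be a pattern. Extend $q^1$ by the entry $1$ at every deleted variable, and take a solution of the full problem. Each deleted variable has the same row as its retained partner and a larger entry of $q$. So its entry of $w$ is positive, and the variable is zero. The solution therefore restricts to a solution of $\mathrm{LCP}(q^1,M_a)$, and $a$ has a valid selection.

$(\Leftarrow)$ Suppose that every pattern has a valid selection, and let $q$ be arbitrary. Choose $a(i,j)$ to be a bit $b$ that minimizes $q(z_{ijb})$. Solve the LCP for $M_a$ and the restriction of $q$, and set the deleted variables to zero. The entry of $w$ for each deleted variable is at least that of its partner, so it is nonnegative. This is a solution of $\mathrm{LCP}(q,M)$. ∎

*Proof of Theorem 7.* The upper bounds are Proposition 8. Lemmas 9 and 11 together turn $(\Gamma,h)$ into a matrix of rank at most $6h^2-3h+1$. This matrix is a Q-matrix exactly when every $G_\alpha$ has an $h$-clique.

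For coNP-hardness, take a propositional formula. Let $\Gamma$ output a triangle if $\alpha$ falsifies the formula, and three isolated vertices otherwise. With $h=3$ we get a matrix of rank at most $46$ that is a Q-matrix if and only if the formula is unsatisfiable.

For the parameterized lower bound, fix a depth bound. Let $(C,k)$ be an instance of $\forall^*\exists^k$-WSat on weft-1 circuits of that depth. After an assignment $\alpha$ to the universal variables has been substituted, the remaining question is an instance of a fixed problem in W[1]. Since Clique is W[1]-hard [7], an fpt-reduction turns it into an equivalent instance $(G_\alpha,k_\alpha)$. Here $k_\alpha\le h$ for some $h\ge3$ that is computable from $k$.

Add $h-k_\alpha$ vertices adjacent to all other vertices, and then pad with isolated vertices. Each $G_\alpha$ now has the same vertex set $[N]$, and we ask for a clique of size $h$. The running time of this procedure has an fpt bound that does not depend on $\alpha$. The standard simulation of algorithms by circuits therefore yields, in fpt-time, a circuit $\Gamma$ as in Lemma 9. The rank of the resulting matrix is bounded by a computable function of $k$. ∎

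**Corollary 12.** *Q-Matrix(rank) has no fpt-reduction to SAT unless NP = coNP. It has no fpt-reduction to UNSAT unless $\forall^*\exists^k$-W[1] = para-coNP.*

*Proof.* On matrices of rank at most $46$, an fpt-reduction to SAT would be a polynomial-time reduction from a coNP-hard problem. The second statement follows from $\forall^*\exists^k$-W[1]-hardness. ∎

## 5 Conclusion

We showed that deciding whether a linear complementarity problem is solvable for all right-hand sides is $\Pi_2^P$-complete. This is so even for nondegenerate matrices with bounded entries. Unless NP = coNP, existence of solutions therefore has no criterion of the kind that principal minors provide for unique existence. A fixed bound on the rank brings the problem down to coNP, but the parameterized problem remains hard for a class that is believed to lie above para-coNP.

Three questions remain. We have not determined the exact level of Q-Matrix(rank) between $\forall^*\exists^k$-W[1] and $\forall^*\exists^k$-W[P]. The constant $46$ has not been optimized, and we do not know the smallest rank at which the problem becomes coNP-hard. Finally, both of our constructions produce nonsymmetric matrices. The symmetric case asks whether a quadratic form, after the addition of any linear term, has a stationary point on the nonnegative orthant.

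## A Compendium

We record two more problems that inherit the lower bound of Theorem 1. The first concerns absolute value equations, whose connection with the LCP is well known [13]. The second was shown NP-hard for networks with a single output by Froese, Grillo and Skutella [8].

> **Universal AVE Solvability**
> *Instance:* A rational matrix $A\in\mathbb Q^{n\times n}$.
> *Question:* Does $Ax-|x|=b$ have a real solution $x$ for every $b\in\mathbb R^n$?

> **ReLU Surjectivity**
> *Instance:* A map $x\mapsto W_2(W_1x+b_1)^++b_2$ with rational coefficients.
> *Question:* Is the map surjective?

**Proposition 13.** *Both problems are $\Pi_2^P$-complete. For ReLU Surjectivity, hardness holds without biases and with equal input and output dimensions.*

*Proof.* In both problems the image is a finite union of polyhedra, one for each sign pattern. Each is an affine image of a polyhedron of polynomial description size, so it is described by inequalities of polynomial size [19, Theorem 10.2]. Membership follows from Lemma 2, as in Proposition 3.

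For hardness, let $M$ be the matrix of Proposition 5. The map $F_M(x)=(-x)^+-Mx^+$ is a network of the required form.

Next, $2M$ is a Q-matrix exactly when $M$ is, and
$$2F_{2M}(x)=(I-2M)|x|-(I+2M)x .$$
The matrix $I-2M$ has odd determinant, so it is invertible. With $A=(I-2M)^{-1}(I+2M)$, the map $x\mapsto Ax-|x|$ is surjective if and only if $M$ is a Q-matrix. ∎
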